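\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\km}{\mathfrak m}
\newcommand{\kn}{\mathfrak n}
\newcommand{\ka}{\mathfrak a}
\newcommand{\db}{\overline\partial}
\newcommand{\dbb}{\overline\partial_b}
\newcommand{\GC}{G^{\C}}
\newcommand{\git}{/\!\!/}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ssb}{\mathrm{ss}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
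\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}[theorem]{Assumption}

\begin{document}
\title[Singular CR reduction and Kohn--Rossi cohomology]
{Quantization of CR manifolds: singular reduction and Kohn--Rossi cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{CR manifolds, moment map, singular reduction, Kohn--Rossi cohomology}

\begin{abstract}
Let a compact connected Lie group act on a compact connected CR manifold whose Levi form is positive along the zero set of the moment map. When the reduction has dimension at least three, we prove that restriction identifies the invariant CR functions with the CR functions on the reduction. The reduction may be singular, and no embeddability is assumed. For free actions we also study the restriction map on Kohn--Rossi cohomology. It is surjective below the top degree of the reduction and injective in degree one. On strictly pseudoconvex manifolds it is injective in every degree below the top one. Without global pseudoconvexity, injectivity can fail in each of these degrees from two on.
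\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

Guillemin and Sternberg \cite{GS} proved that, on a compact K\"ahler manifold with an equivariant positive line bundle, restriction identifies the invariant holomorphic sections with the holomorphic sections on the symplectic reduction. Their theorem has two classical extensions. Sjamaar \cite{Sj} allowed the reduction to be singular, and Teleman \cite{Te} treated cohomology of all degrees; see also \cite{Br,Zh}. This paper is about the CR versions of these two extensions.

On a CR manifold the quantum space is the infinite dimensional space of CR functions. Hsiao, Ma and Marinescu \cite{HMM} showed that the restriction map is Fredholm between suitable Sobolev spaces. Recently Hsiao, Huang, Ma and Marinescu \cite{HHMM} proved that it is an isomorphism when the reduction has dimension at least three. Both theorems assume that the group acts freely on the zero set of the moment map, and that $\dbb$ has closed range on the reduction, which amounts to embeddability of the reduction. Orbifold reductions are considered in \cite{GH}, and large Fourier modes of Kohn--Rossi cohomology under a transversal circle action in \cite{HH}.

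Let $(X,HX,J)$ be a compact connected orientable CR manifold of dimension $2n+1$, and let $\omega_0$ be a real $1$-form with kernel $HX$. Let $G$ be a compact connected Lie group of dimension $d$ that acts non-trivially on $X$ and preserves $J$ and $\omega_0$. The moment map is given by $\langle\mu,\xi\rangle=\omega_0(\xi_X)$ for $\xi\in\mathfrak g$. Put
\[Y=\mu^{-1}(0),\qquad X_G=Y/G.\]
Let $Y^{\reg}$ be the open dense set of points of $Y$ near which the orbit type is constant on $Y$, and let $X_G^{\reg}=Y^{\reg}/G$.

\begin{ass}\label{ass}
(i) We have $n\ge2$ and $Y\ne\emptyset$, and the Levi form $d\omega_0(\cdot,J\cdot)$ is positive definite on $H_xX$ for every $x\in Y$.

(ii) No component of $X_G^{\reg}$ has dimension one.
\end{ass}

Under (i), $X_G^{\reg}$ is a CR manifold, whose structure is the image of $T^{0,1}X\cap\C TY^{\reg}$ (Lemma~\ref{l:red}). Condition (ii) says that there are CR equations on it.

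Let $\cA(X)$ and $\cA^\infty(X)$ be the algebras of continuous and of smooth CR functions on $X$. Let $\cA(X_G)$ be the algebra of continuous functions on $X_G$ that are CR on $X_G^{\reg}$; for circle bundles this definition is used in \cite{Ga}. Let $\cA^\infty(X_G)\subset\cA(X_G)$ consist of the functions whose pull-back to $Y$ is the restriction of a smooth function on $X$. For a free action on $Y$ these are the usual spaces. Restriction to $Y$ defines the CR Guillemin--Sternberg map $\sigma_G$. Our main result is the following.

\begin{theorem}\label{t:main}
Under Assumption~\ref{ass}, the map
\[\sigma_G:\cA(X)^G\to\cA(X_G)\]
is an isomorphism of algebras and an isometry for the supremum norms. It maps $\cA^\infty(X)^G$ onto $\cA^\infty(X_G)$. Moreover, $X_G$ is connected.
\end{theorem}

Here $0$ need not be a regular value of $\mu$, and the stabilizers on $Y$ may all have positive dimension. For free actions we find that the closed range hypothesis of \cite{HMM,HHMM} always holds. As in these papers, $H^0_b(\cdot)_s$ denotes the CR distributions of Sobolev class $H^s$.

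\begin{corollary}\label{c:sob}
Suppose in addition that $G$ acts freely on $Y$. Then $X_G$ is embeddable, also when $\dim X_G=3$, and $\sigma_G:H^0_b(X)^G_s\to H^0_b(X_G)_{s-d/4}$ is an isomorphism for every $s\in\R$.
\end{corollary}

We next consider forms, assuming that $G$ acts freely on $Y$. Then $\dim X_G=2(n-d)+1$, and the involutive bundle $T^{0,1}X\cap\C TY$ is the pull-back of $T^{0,1}X_G$. Restricting invariant $(0,q)$-forms to this bundle commutes with $\dbb$. It therefore induces maps on the Kohn--Rossi cohomology of smooth forms,
\[\sigma_G^q:H^q_b(X)^G\to H^q_b(X_G).\]

\begin{theorem}\label{t:high}
Suppose that Assumption~\ref{ass} holds and that $G$ acts freely on $Y$.
\begin{itemize}
\item[(i)] The map $\sigma_G^q$ is surjective for $q<n-d$ and injective for $q\le1$.
\item[(ii)] If $X$ is strictly pseudoconvex, then $\sigma^q_G$ is injective for all $q<n$. Thus it is an isomorphism for $q<n-d$, and $H^q_b(X)^G=0$ for $n-d<q<n$.
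\end{itemize}
\end{theorem}

Theorem~\ref{t:dim} computes $H^q_b(X)^G$ for strictly pseudoconvex $X$ also when the reduction is singular. Both ranges in Theorem~\ref{t:high}\,(i) are optimal. Surjectivity fails for $q=n-d$, where the source is finite dimensional and the target is not. For injectivity we have the following example.

\begin{theorem}\label{t:ex}
For every $n\ge4$ there is an action of $SU(2)$ on a CR manifold of dimension $2n+1$ that satisfies Assumption~\ref{ass} and is free on $Y$, such that $\sigma^q_G$ has a non-zero kernel for every $2\le q\le n-1$.
\end{theorem}

We do not treat one-dimensional reductions (on which see \cite{HHMM}), and we obtain no Sobolev estimates when $X_G$ is singular.

The proof in \cite{HHMM} starts from the Fredholm theorem, which is not available for singular reductions. We proceed without Szeg\H o kernels. An equivariant form of Boutet de Monvel's construction \cite{BdM} realizes $X_G$ locally as a continuous graph in a normal variety. We prove a Lewy extension theorem for this graph, using a Cauchy integral and the jump method of \cite{AH}. This extends CR functions from $X_G$ to a neighborhood of $Y$. Hartogs' theorem on a Stein image of $X\setminus Y$ then extends them to $X$. The use of local complex quotients and of removable singularities away from $Y$ is as in \cite{HHMM}. Theorem~\ref{t:high}\,(ii) rests on Teleman's weight argument, which we carry out over an analytic local ring.

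Section~\ref{s:pre} collects the tools. Section~\ref{s:loc} contains the analysis near $Y$, and Section~\ref{s:glob} the proofs of Theorem~\ref{t:main} and Corollary~\ref{c:sob}. Theorems~\ref{t:high} and~\ref{t:ex} are proved in Sections~\ref{s:high} and~\ref{s:ex}.

\medskip
{\bf Notation}. Invariant means $G$-invariant, all metrics are invariant, and representations are finite dimensional. We abbreviate plurisubharmonic to psh.

\section{Preliminaries}\label{s:pre}

In this section and up to Lemma~\ref{l:red}, only Assumption~\ref{ass}\,(i) is used.

\subsection{Invariant CR functions away from $Y$}
Let $x\notin Y$, and choose $\xi$ with $\omega_0(\xi_X(x))\ne0$. The flow of $\xi_X$ preserves the CR structure and is transversal to $HX$. By the Newlander--Nirenberg theorem its local orbit space is a complex manifold. So $x$ has a neighborhood $D\times I$, with $D\subset\C^n$ a ball and $I$ an interval, on which $T^{0,1}X$ is the pull-back of $T^{0,1}D$, and invariant functions and $(0,q)$-forms are pull-backs from $D$. We call this a \emph{transversal chart}.

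Invariant CR functions are holomorphic in transversal charts. Hence they are smooth off $Y$ and obey the identity theorem and the maximum principle there. Since $X$ is connected, every component of $X\setminus Y$ has a boundary point in $Y$. It follows that
\begin{equation}\label{e:max}
\max_X|f|=\max_Y|f|\qquad\text{for }f\in\cA(X)^G.
\end{equation}

The set $Y$ is nowhere dense. Indeed, on its interior $\xi_X\in HX$ and $i_{\xi_X}d\omega_0=-d\langle\mu,\xi\rangle=0$, so the Killing field $\xi_X$ vanishes there. A non-empty interior would thus make the action trivial.

\subsection{Hodge theory for invariant forms}
The following is a variant of the estimates in \cite[\S3]{HMM}.

\begin{lemma}\label{l:hodge}
Let $E$ be a unitary representation of $G$ and $1\le q\le n-1$. On invariant $E$-valued $(0,q)$-forms, the Kohn Laplacian $\Box_b$ has a finite dimensional kernel of smooth forms, with projection $\mathcal H$, and a Green operator $\mathcal N$ that is continuous on smooth forms. If $\alpha$ is an invariant $L^2$ form with $\dbb\alpha=0$, then
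\[\alpha=\mathcal H\alpha+\dbb\dbb^*\mathcal N\alpha,\]
and $\mathcal N\alpha$ is smooth wherever $\alpha$ is. The same holds if $\dbb$ is replaced by $\dbb-\beta\wedge$, where $\beta$ is a smooth invariant closed $(0,1)$-form.
\end{lemma}

\begin{proof}
Let $\mathcal L_1,\dots,\mathcal L_d$ be the operators by which an orthonormal basis of $\mathfrak g$ acts. On all $E$-valued $(0,q)$-forms consider
\[\mathcal Q(\alpha)=\|\dbb\alpha\|^2+\|\dbb^*\alpha\|^2+\sum_j\|\mathcal L_j\alpha\|^2 .\]
For $\alpha$ supported near $Y$, Kohn's estimate \cite[\S5.4]{FK} gives $\|\alpha\|_{1/2}^2\le C(\mathcal Q(\alpha)+\|\alpha\|^2)$. Off $Y$ the form $\mathcal Q$ is elliptic, because $HX$ and the $\xi_X$ span $TX$. By a partition of unity the estimate holds on $X$, and it is stable under zero order perturbations of $\dbb$.

By \cite{KN}, the operator associated with $\mathcal Q$ has compact resolvent, and its eigenforms and Green operator have the stated regularity. This operator commutes with $G$ and equals $\Box_b$ on invariant forms. If $\dbb\alpha=0$, the term $\dbb^*\dbb\mathcal N\alpha$ of the Hodge decomposition is closed and coclosed, hence harmonic. It is also annihilated by $\mathcal H$, so it vanishes.
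\end{proof}

\subsection{Quotients of Stein spaces}
Let $G$ act holomorphically on a connected normal Stein space $Z$. We use the following facts \cite{Lu,He,HHL,Sj}.

(Q1) The space $Z$ is open in a normal Stein space $Z^\C=\GC\cdot Z$ with a holomorphic $\GC$-action. The quotient $\pi:Z^\C\to Z\git G$ by the invariant holomorphic functions is a normal Stein space, and each fiber contains exactly one closed orbit. For affine $\GC$-varieties this is the algebraic quotient.

(Q2) Let $\phi$ be a smooth invariant strictly psh exhaustion of $Z$, and let $\cY$ be the set where $d\phi(J\xi_Z)=0$ for all $\xi$. Then $\cY$ is the set of minimum points of $\phi$ on the fibers of $\pi|_Z$, and $\cY/G\to Z\git G$ is a homeomorphism. For $z\in\cY$ the orbit $\GC z$ is closed, with stabilizer $(G_z)^\C$.

(Q3) A closed orbit $\GC/L$ of smooth points has a $\pi$-saturated neighborhood isomorphic to a saturated neighborhood of the zero section in its normal bundle $\GC\times_LN$. At a fixed point $z$ one has $\cO_{Z\git G,\pi(z)}=\cO_{Z,z}^G$. If $Z$ is a smooth affine $\GC$-variety, the closed orbits of generic type lie over a smooth Zariski open set, the principal stratum. Over it $\pi$ is a locally trivial equivariant holomorphic fibration, and the closed orbits form a subbundle.

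\subsection{Stein fillings}
Let $X'$ be a compact connected strictly pseudoconvex CR manifold of dimension $2m-1\ge3$ that is embeddable in some $\C^N$. This is automatic if $m\ge3$ \cite{BdM}.

(F1) $X'$ is the smooth boundary of a unique normal Stein space $Z$, which has finitely many singular points. CR functions and CR automorphisms of $X'$ extend to $\overline Z$. One can realize $\overline Z$ as a polynomially convex compact part of a closed $m$-dimensional analytic subset of some $\C^N$ that is smooth along $X'$ \cite{HaL,Heu}.

(F2) Let $\widehat Z\to Z$ be a resolution. For $q\ge1$ the group $H^q(\widehat Z,\cO)$ is finite dimensional and is computed by forms smooth up to the boundary. It vanishes for $q\ge m$. The restriction map
\[r^q:H^q(\widehat Z,\cO)\to H^q_b(X')\]
is bijective for $1\le q\le m-2$ and injective for $q=m-1$. This follows from the Kohn--Rossi exact sequence \cite[Ch.~V]{FK}, whose relative term in degree $q<m$ is dual to $H^{m-q}(\widehat Z,K_{\widehat Z})$ and so vanishes by \cite{GR}.

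\section{Invariant CR functions near $Y$}\label{s:loc}

Fix $p\in Y$. Let $K=G_p$ and $O=Gp$, and let $r$ be the distance to $O$. Since $\omega_0$ vanishes on $TO$, the space $T_pO$ lies in $H_pX$ and is isotropic for $d\omega_0$. So there is a $K$-invariant decomposition, orthogonal for the Levi form,
\[H_pX=T_pO\oplus JT_pO\oplus N,\]
with $N$ complex. In particular $T^{0,1}X\cap\C TO=0$.

\subsection{Prescribing jets along an orbit}
Let $E$ be a unitary representation, and let $f$ be a smooth equivariant map to $E$, defined near $O$.

\begin{lemma}\label{l:formal}
If $\dbb f=O(r^j)$ with $j\ge0$, there is an equivariant $f'=f+O(r^{j+1})$ with $\dbb f'=O(r^\infty)$.
\end{lemma}

\begin{proof}
The leading term of a form vanishing to order $j$ along $O$ is a homogeneous polynomial on the fibers of the complexified normal bundle $\nu$ of $O$, with values in $\Lambda^qT^{*0,1}X\otimes E$. The bundle $T^{0,1}X|_O$ injects into $\nu$, and $\dbb$ acts on leading terms as the exterior derivative along this subbundle. By the polynomial Poincar\'e lemma, this complex of vector bundles is exact in positive degrees. The leading term of $\dbb f$ is closed, so it can be removed by adding to $f$ a term $O(r^{j+1})$. Iterate, apply Borel's lemma, and average over $G$.
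\end{proof}

\begin{proposition}\label{p:jets}
{\rm(i)} There is $w\in\cA^\infty(X)^G$ with $w=0$ and $dw=\omega_0$ at the points of $O$, and $\im w\ge cr^2$ near $O$ for some $c>0$.

{\rm(ii)} If $\dbb f=O(r^j)$, there is a smooth equivariant CR map $F:X\to E$ with $F=f+O(r^{j+1})$.

{\rm(iii)} For every compact set disjoint from $O$, there is an element of $\cA^\infty(X)^G$ with modulus $<1$ on that set and $>2$ on $O$.
\end{proposition}

\begin{proof}
We first find $w$ as in (i), but with $\dbb w=O(r^\infty)$ only. Take a real invariant function that vanishes on $O$ and has differential $\omega_0$ there, and correct it by Lemma~\ref{l:formal} with $j=1$. The result $w$ has $\im w=O(r^2)$. Let $\mathsf h$ be the Hessian of $\im w$ at $p$; its kernel contains $T_pO$. For a section $\eta$ of $T^{1,0}X$ equal to $a-iJa$ at $p$, we have at $p$
\[\mathsf h(a,a)+\mathsf h(Ja,Ja)=\eta\bar\eta\,\im w=-\tfrac1{2i}\,\omega_0([\eta,\bar\eta])=d\omega_0(a,Ja).\]
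So on $H_pX$ the form $\mathsf h$ is half the Levi form plus $\re\mathsf b$, where $\mathsf b$ is a $K$-invariant symmetric complex bilinear form. From $\mathsf h(T_pO,\cdot)=0$ we get $\mathsf b(T_pO,N)=0$. Hence $\mathsf h(JT_pO,N)=0$. Also $\mathsf h$ is positive on $JT_pO$.

Lemma~\ref{l:formal} with $j=2$ gives an invariant function $b$ with $\dbb b=O(r^\infty)$, whose quadratic term at $p$ is $\frac12\mathsf b|_N$ composed with the invariant projection to $N$. Replace $w$ by $w-ib+iCw^2$ with $C$ large. The new Hessian is positive definite on $T_pX/T_pO$, as required.

To prove (ii), we may assume $\dbb f=O(r^\infty)$. Let $\chi$ be an invariant cut-off function equal to $1$ near $O$, with small support. Put
\[f_t=\chi f\,e^{itw}\sum_{l\le j}\frac{(-itw)^l}{l!},\qquad F_t=f_t-\dbb^*\mathcal N\dbb f_t .\]
Then $f_t=f+O(r^{j+1})$, and $F_t$ is CR by Lemma~\ref{l:hodge}. Since $|e^{itw}|\le e^{-ctr^2}$ on the support of $\chi$, we have $\dbb f_t\to0$ in $C^\infty$ as $t\to\infty$. So the $j$-jet of $F_t$ at $p$ tends to that of $f$. The $j$-jets of global equivariant CR maps form a finite dimensional vector space, which is closed. This proves (ii).

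Applying (ii) to $w$ with $j=2$ gives (i). For $f=3$ and $j=0$, the functions $F_t$ with $t$ large give (iii).
\end{proof}

\begin{lemma}\label{l:uniq}
A continuous invariant CR function $f$, defined near $O$ and vanishing on $Y$, vanishes near $O$.
\end{lemma}

\begin{proof}
The maximum principle off $Y$ gives $|fe^{itw}|\le Ce^{-ct\varepsilon^2}$ on $\{r\le\varepsilon\}$ for all $t>0$. Hence $f=0$ at the points of this set where $\im w<c\varepsilon^2$.
\end{proof}

\subsection{The local model}
By the Mostow--Palais theorem, some real orthogonal representation $V_1$ has a vector $o$ with stabilizer $K$. Choose a unitary representation $V_2$ containing $N$ as a $K$-module, and put $V=(V_1\otimes\C)\oplus V_2$. Since $o$ is real, it belongs to the set $\cY$ of (Q2) for $\phi=|v|^2$. Hence
\[M=\GC\cdot(o+N)\cong\GC\times_{K^\C}N\]
is a closed connected submanifold of $V$. The function $\rho=|v|^2-|o|^2$ is a non-negative strictly psh exhaustion of $M$. It vanishes exactly on $Go$, which we identify with $O$. Then $T_oM=H_pX$. Put
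\[\pi:M\to S=M\git G,\qquad k=\dim S+1.\]
By (Q3), a saturated neighborhood of $\GC o$ in $V$ has an equivariant holomorphic retraction $\mathfrak r$ to $M$. Near $o$ the map $\pi\circ\mathfrak r$ is a holomorphic function of the generators of $\C[V]^G$.

There is an equivariant map from a neighborhood of $O$ in $X$ to $M$ that sends $p$ to $o$ and whose differential at $p$ is the invariant projection $T_pX\to H_pX$. By Proposition~\ref{p:jets}\,(ii), it has the same $1$-jet as a global equivariant CR map $F:X\to V$. Put $z=\mathfrak r\circ F$. Then $(z,w)$ is an equivariant CR embedding of a neighborhood of $O$ onto a graph $\im w=\phi(z,\re w)$ in $M\times\C$.

The function $\phi(z,s)$ is invariant and comparable to $\operatorname{dist}(z,O)^2+s^2$. For small $\varepsilon$, it is strictly psh in $z$ and satisfies $|\partial_s\phi|\le\frac12$ when $\rho\le3\varepsilon$ and $|s|\le\varepsilon$. Replace $\phi$ by $\chi(\rho)\phi+\kappa(\rho)$. Here $\chi$ is a cut-off function equal to $1$ on $[0,2\varepsilon]$ and to $0$ beyond $3\varepsilon$, while $\kappa$ is convex, zero on $[0,\varepsilon]$, and has large derivative beyond $2\varepsilon$. Then each $\phi(\cdot,s)$ is a non-negative strictly psh exhaustion of $M$, and still $|\partial_s\phi|\le\frac12$. For small $\delta$,
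\[U=\{(z,w)\in M\times\C:\ |w|<\delta,\ \im w=\phi(z,\re w)\}\]
is identified with a neighborhood of $O$ in $X$. These sets shrink to $O$ as $\delta\to0$.

For $\zeta\in S$ define $\psi(\zeta,s)=\min_{\pi^{-1}(\zeta)}\phi(\cdot,s)$, and put
\begin{align*}
\Gamma&=\{(\zeta,w):|w|<\delta,\ \im w=\psi(\zeta,\re w)\},\\
\Sigma&=\{(\zeta,w):|w|<\delta,\ \im w>\psi(\zeta,\re w)\},
\end{align*}
and $\varpi=(\pi\circ z,w):U\to S\times\C$. By construction,
\begin{equation}\label{e:factor}
\varpi\text{ is a holomorphic function of finitely many elements of }\cA^\infty(X)^G.
\end{equation}

\begin{lemma}\label{l:red}
{\rm(i)} The function $\psi$ is continuous, and $\frac12$-Lipschitz in $s$. The map $\varpi$ sends $U\setminus Y$ into $\Sigma$ and induces a homeomorphism $(Y\cap U)/G\to\Gamma$.

{\rm(ii)} Under this homeomorphism, $X_G^{\reg}$ corresponds to the part of $\Gamma$ over the principal stratum of $S$. This part is a smooth hypersurface of dimension $2k-1$, and its CR structure is the image of $T^{0,1}X\cap\C TY^{\reg}$.

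{\rm(iii)} There is a regular function $g\ne0$ on $S$, vanishing outside the principal stratum, such that $g\,d_z\big(\psi(\pi(z),s)\big)$ is bounded on $\{g\neq0\}$ for $(z,s)$ near $(o,0)$.
\end{lemma}

\begin{proof}
A point of $U$ lies in $Y$ exactly when all vectors $J\xi_M$ are tangent to $U$ there, that is, when $d_z\phi(J\xi_M)=0$. So (i) follows from (Q2), the bound on $\partial_s\phi$, and the properness of $w:U\to\{|w|<\delta\}$.

For (ii), let $\mathcal C$ be the bundle of closed orbits over the principal stratum. On each fiber of $\mathcal C$ the minimum set of $\phi(\cdot,s)$ is a $G$-orbit. The Hessian is positive in the normal directions $J\xi_M$, since $\phi$ is invariant and strictly psh. The implicit function theorem on a slice shows that these orbits form a smooth bundle of constant orbit type. In particular $\psi$ is smooth there. Conversely, if the orbit type is constant near a point of $Y$, it is the principal one, because the principal stratum is dense.

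Let $e$ be the dimension of these orbits. Then $Y^{\reg}\cap U$ has real codimension $e+1$ in the complex manifold $\mathcal C\times\C$ of dimension $e+k$. So its complex tangent spaces have dimension at least $k-1$. They inject into those of $\Gamma$, since the orbits are totally real. This proves (ii).

For (iii), choose $g$ so that $\{g\ne0\}$ lies in the principal stratum and some regular functions $\zeta_1,\dots,\zeta_{k-1}$ on $S$ are local coordinates at each of its points. Over this affine set $\pi$ is a submersion, so the fields $\partial/\partial\zeta_j$ lift to regular vector fields $\eta_j$. After replacing $g$ by a power, the fields $g\eta_j$ are regular on $M$. At a minimum point of $\phi(\cdot,s)$ over $\zeta$ we have $\partial\psi/\partial\zeta_j=\eta_j\phi$. These points stay in a compact set, so $g\,\partial\psi/\partial\zeta_j$ is bounded. The chain rule gives (iii).
\end{proof}

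\subsection{Extension from the reduction}
From now on Assumption~\ref{ass}\,(ii) is also in force. It says that $k\ge2$.

\begin{proposition}\label{p:lewy}
Let $u\in\cA(X_G)$, regarded as a function on $\Gamma$. After $\delta$ is decreased, $u$ extends to a continuous function $\hat u$ on $\Sigma\cup\Gamma$ that is holomorphic on $\Sigma$. Thus $\hat u\circ\varpi$ is a continuous invariant CR function on $U$ that equals $u$ on $Y$.
\end{proposition}

\begin{proof}
We pull $\psi$, $g$ and $u$ back to a small coordinate ball $B\subset M$ centered at $o=0$. Put $W(z,s)=s+i\psi(z,s)$, and write $u(z,s)$ for the value of $u$ at $(\pi(z),W(z,s))$. Choose $a>0$ and $B$ so small that these functions are defined, with $\psi<a/2$, for $|s|\le3a$. Let $\Delta$ be the square $|\re w|,|\im w|<a$. Let $\Omega^+$ and $\Omega^-$ be the parts of $B\times\Delta$ above and below the graph $\im w=\psi(z,\re w)$. Write $\|u\|$ for the supremum norm. In Steps 1 and 2 the constants and neighborhoods do not depend on $u$.

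\emph{Step 1: a Cauchy integral.} Where $g\ne0$ the graph is smooth, and the CR equation reads
\[\db_z(u\,\partial_sW)=\partial_s(u\,\db_zW)\]
in the sense of distributions. The same equation holds for $u/(W-w)$ when $(z,w)$ is off the graph. Take $\chi\in C_0^\infty(-3a,3a)$ equal to $1$ on $[-2a,2a]$, and put
\[I(z,w)=\frac{g(z)}{2\pi i}\int\frac{\chi u\,\partial_sW}{W-w}\,ds,\qquad
\theta(z,w)=-\frac{g(z)}{2\pi i}\int\frac{\chi'u\,\db_zW}{W-w}\,ds .\]
Extended by zero on $\{g=0\}$, the function $I$ is continuous on $\Omega^\pm$. By Lemma~\ref{l:red}\,(iii), the form $\theta$ is bounded by $C\|u\|$ on all of $B\times\Delta$, and it is holomorphic in $w$.

We have $\db I=\theta$ on $\Omega^\pm\setminus\{g=0\}$. Both sides involve only locally bounded functions, so this holds on $\Omega^\pm$. In particular $\db\theta=0$ where $\im w<0$. Since $\theta$ is holomorphic in $w$, it is closed on $B\times\Delta$. H\"ormander's theorem and interior elliptic estimates give a continuous solution of $\db v=\theta$, with $|v|\le C\|u\|$ on a smaller product. Then $h^\pm=I-v$ is holomorphic on $\Omega^\pm$.

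\emph{Step 2: extension of $gu$.} Since $k\ge2$, the fiber $\pi^{-1}(\pi(o))$ is a proper analytic subset of $M$. Choose a small $z_0$ such that the circle $\{\lambda z_0:|\lambda|=1\}$ avoids it. On this circle $\psi(\cdot,0)>0$. So
\[\tilde h(z,w)=\frac1{2\pi i}\int_{|\lambda|=1}h^-(z+\lambda z_0,w)\,\frac{d\lambda}\lambda\]
is holomorphic and bounded by $C\|u\|$ near $(0,0)$. It equals $h^-$ where $\im w<0$, and hence everywhere below the graph, by the identity theorem in $w$. Shrink $B$ and $\Delta$ accordingly, keeping $\psi$ below half the height of $\Delta$, and put $h=h^+-\tilde h$ on $\Omega^+$.

Write $W_0=W(z,s_0)$ and $v'=v+\tilde h$. Since $I=v'$ on $\Omega^-$, we have for $g(z)\ne0$
\[h(z,W_0+i\epsilon)=\frac{g(z)}\pi\int\frac{\epsilon\,\chi u\,\partial_sW\,ds}{(W-W_0)^2+\epsilon^2}+v'(z,W_0-i\epsilon)-v'(z,W_0+i\epsilon).\]
The Lipschitz bound gives $|(W-W_0)^2+\epsilon^2|\ge\frac34(s-s_0)^2+\epsilon^2$. So the kernel is a uniformly bounded approximate identity. Hence $|h|\le C\|u\|$, and $h$ has continuous boundary values $gu$ on the graph.

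\emph{Step 3: division by $g$.} Apply Steps 1 and 2 to the CR function $u^j$, and call the result $h_j$. Boundary uniqueness in the variable $w$ gives $h^j=g^{j-1}h_j$. So $|h/g|^j\le C\|u\|^j/|g|$ for all $j$, and therefore $|h/g|\le\|u\|$. By Riemann's theorem, $\tilde u=h/g$ is holomorphic on $\Omega^+$.

Let $g(z)\ne0$, and let $s_0$ be in the middle half of its range. Above the graph, the harmonic function $\re\sqrt{-i(w-W_0)}$ is at least $c|w-W_0|^{1/2}$. By the uniform continuity of $u$ and the maximum principle in $w$, for each $\eta>0$ there is $C_\eta$, independent of $z$ and $s_0$, with
\[|\tilde u(z,w)-u(z,s_0)|\le\eta+C_\eta\re\sqrt{-i(w-W_0)} .\]
By continuity this also holds when $g(z)=0$. So $\tilde u$ is continuous up to the graph near $(0,0)$, with boundary values $u$.

\emph{Step 4: descent.} The curve $W(z,\cdot)$ and the boundary values depend only on $\pi(z)$. By boundary uniqueness, so does $\tilde u(z,\cdot)$. Let $B'$ be a smaller closed ball. For small $\delta$, every point of $\Sigma\cup\Gamma$ has a preimage in $B'\times\Delta$, because the minimum points of $\phi$ over it are close to $Go$. So $\tilde u$ descends to a function $\hat u$, which is continuous by compactness. It is holomorphic on $\Sigma\setminus\{g=0\}$, where $\pi$ is a submersion, and hence on $\Sigma$, since $S$ is normal. Finally, $\hat u\circ\varpi$ is CR, being the boundary value of a holomorphic function on $\{\im w>\phi\}$.
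\end{proof}

\subsection{Regularity}
We use Stein's observation \cite{St} that complex tangential derivatives of holomorphic functions cost only half a power of the distance to the boundary.

\begin{proposition}\label{p:smooth}
If $u\in\cA^\infty(X_G)$, then for each $l$ the function $\hat u\circ\varpi$ is of class $C^l$ in some neighborhood of $p$.
\end{proposition}

\begin{proof}
Work in holomorphic coordinates on $M\times\C$ near $p=(o,0)$. Put $f=\hat u\circ(\pi\times\mathrm{id})$, $\varrho=\im w-\phi$ and $e=\partial/\partial w$. Consider the statement that, on $\{\varrho>0\}$ near $p$,
\begin{equation}\label{e:Pa}
|\nabla^lf|\le C_l(1+\varrho^{\alpha-l})\qquad\text{for all }l\ge0 .
\end{equation}
It holds for $\alpha=-\frac14$ by the Cauchy estimates. We show that if it holds for some $\alpha\in\frac14+\frac12\Z$, then it holds for $\alpha+\frac12$ on a smaller neighborhood. Fix an integer $j>\alpha+1$.

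Near $Y$ the form $\omega_0$ is contact. Its Reeb field $T$ satisfies $T\langle\mu,\xi\rangle=-d\omega_0(\xi_X,T)=0$, so the Reeb orbit $c(s)$ through a point $y\in Y$ stays in $Y$. All estimates below are uniform for $y\in Y$ near $p$. Write $c'(0)=ae+\eta$, where $\eta$ is complex tangent to $X$ at $y$ and $a$ is close to $1$. Extend $c$ by
\[c(s+it)=\sum_{l\le j+2}c^{(l)}(s)\frac{(it)^l}{l!},\qquad\text{and put }\Phi=f\circ c .\]
On a small upper half-disc, $\varrho(c(s+it))$ is comparable to $t$, and $\db c$ is $t^{j+2}$ times a smooth function. Since $|\nabla^lf|\le C_l\varrho^{-l}$, the function $\db\Phi$ is bounded in $C^{j+1}$. The boundary values $u(c(s))$ of $\Phi$ are uniformly smooth. By the Schauder estimates, $\partial_s^j\Phi$ is bounded on a smaller half-disc.

Take $\tau=it/a$. Then $c(\tau)=y+ite+\tau\eta+O(t^2)$ and $\partial_sc(\tau)=ae+\eta+O(t)$. Let $x$ lie on the segment from $c(\tau)$ to $y+ite$. On the disc $x+\lambda\eta$, $|\lambda|\le c_0t^{1/2}$, with $c_0$ small, $\varrho$ is comparable to $t$. So \eqref{e:Pa} and the Cauchy estimate give
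\[|\partial_\eta\nabla^lf(x)|\le Ct^{\alpha-l-1/2}\qquad\text{for }l=j-1,\,j .\]
By the chain rule and the mean value theorem,
\[\partial_s^j\Phi(\tau)=a^j\partial_w^jf(c(\tau))+O(t^{\alpha+1/2-j})=a^j\partial_w^jf(y+ite)+O(t^{\alpha+1/2-j}).\]
Hence $|\partial_w^jf(y+ite)|\le Ct^{\alpha+1/2-j}$.

Now let $(z,w)$ be any point near $p$ with $\varrho>0$. There is $y\in Y$ near $p$ such that $y+ite$ and $(z,w)$ have the same image in $S\times\C$, where $t=\im w-\psi(\pi(z),\re w)\ge\varrho$. So $|\partial_w^jf|\le C\varrho^{\alpha+1/2-j}$ at all such points. The Cauchy estimates give $|\partial_w^j\nabla^lf|\le C_l\varrho^{\alpha+1/2-j-l}$. Integrating $j$ times in the direction $ie$ yields \eqref{e:Pa} for $\alpha+\frac12$. Thus \eqref{e:Pa} holds for arbitrarily large $\alpha$, which proves the proposition.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:glob}

Near $Y$ the manifold $X$ is locally embeddable, so by the Baouendi--Treves theorem continuous CR functions are locally uniform limits of holomorphic ones. Hence $\sigma_G$ maps $\cA(X)^G$ into $\cA(X_G)$. It is an isometry by \eqref{e:max}. We prove that it is surjective. Let $u\in\cA(X_G)$.

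\emph{Step 1: extension near $Y$.} Cover $Y$ by finitely many sets $U_i$ as in Proposition~\ref{p:lewy}. By Lemma~\ref{l:uniq}, the functions $\hat u_i\circ\varpi_i$ glue to a continuous invariant CR function $f$ on a neighborhood of $Y$.

By \eqref{e:factor}, there is a map $\Pi:X\to\C^m$ with components in $\cA^\infty(X)^G$ such that $\varpi_i=R_i\circ\Pi$ on $U_i$, with $R_i$ holomorphic. Let $x\in X$ and $y\in Y$. If both lie in one $U_i$ and $\Pi(x)=\Pi(y)$, then $x\in Gy$ by Lemma~\ref{l:red}\,(i). The remaining pairs $(x,y)$ form a compact set. By Proposition~\ref{p:jets}\,(iii) we can add finitely many components to $\Pi$ so that
\begin{equation}\label{e:sep}
\Pi^{-1}(\Pi(y))=Gy\qquad\text{for all }y\in Y .
\end{equation}
Each $\Pi(y)$ is then the center of a ball over which $f=\hat u_i\circ R_i\circ\Pi$ for some $i$. Let $U_0\supset Y$ be the preimage of the union of these balls.

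\emph{Step 2: a Stein image.} By Proposition~\ref{p:jets}\,(iii), there is a map $\Pi':X\to\C^{m'}$ with components in $\cA^\infty(X)^G$ such that, in the maximum norm, $|\Pi'|>2$ on $Y$ and $|\Pi'|<1$ off $U_0$. Put
\[\Theta=(\Pi,\Pi'),\qquad X'=\{|\Pi'|<2\}\subset X\setminus Y,\qquad A=\Theta(X').\]
The map $\Theta:X'\to\C^m\times\{|z'|<2\}$ is proper.

Cover $X'$ by countably many transversal charts $D_\nu\times I_\nu$. Then $\Theta$ induces a holomorphic map on $\bigsqcup D_\nu$ with image $A$. This map is semiproper: the part of $A$ in any compact subset of the target is the image of a compact set. By Kuhlmann's theorem \cite{Ku}, the image of a semiproper holomorphic map is analytic. So $A$ is a closed analytic subset of $\C^m\times\{|z'|<2\}$, and it is Stein.

We claim that the generic complex rank of $d\Theta$ is the same near every point of $X$. By the identity theorem it is constant on each component of $X\setminus Y$. Near $y\in Y\cap U_i$, Proposition~\ref{p:lewy} and Lemma~\ref{l:uniq} express $\Theta$ off $Y$ as a holomorphic function of the map $\varpi$ centered at $y$. So the rank is at most $k$, where $2k-1$ is the dimension of $X_G^{\reg}$ near $y$. On the other hand, $\varpi_i=R_i\circ\Pi$ has rank $k$ on the dense set $\{g\ne0\}$. As $X$ is connected and $Y$ is nowhere dense, the claim follows.

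Hence $A$ has pure dimension $k\ge2$, and in each $D_\nu$ the preimage of the singular set of $A$ is a proper analytic subset.

\emph{Step 3: extension to $X$.} By Step 1, $f$ descends to a holomorphic function on $A\cap\{|z'|>1\}$, whose complement in $A$ is compact. On a normal Stein space of pure dimension at least two, $H^1_c(\cO)=0$ \cite[Ch.~I]{BS}. So there is a holomorphic function $h$ on the normalization of $A$ that agrees with $f$ outside a compact set.

In each $D_\nu$ the function $h\circ\Theta$ is holomorphic off a proper analytic subset and locally bounded. By Riemann's theorem these functions extend, and they define a continuous invariant CR function on $X'$. It equals $f$ outside a compact subset of $X'$. Together with $f$, it gives the required element of $\cA(X)^G$.

If $u\in\cA^\infty(X_G)$, this extension is smooth off $Y$. It is also smooth along $Y$, by Lemma~\ref{l:uniq} and Proposition~\ref{p:smooth} applied at each point of $Y$. Finally, $\cA(X)^G$ has no non-constant idempotents, so $X_G$ is connected. \qed

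\begin{proof}[Proof of Corollary~\ref{c:sob}]
For a free action, $S=N$ and each $\varpi_i$ embeds an open part of $X_G$. By \eqref{e:sep}, $\Pi$ is therefore a CR embedding of $X_G$. So $\dbb$ has closed range on $X_G$ by \cite{Ko}; see \cite[\S2.4]{HMM}. Then \cite[Theorem~1.2]{HMM} applies: the map on Sobolev spaces is Fredholm, and both its kernel and the orthogonal complement of its range consist of smooth functions. Both vanish by Theorem~\ref{t:main}.
\end{proof}

\section{Kohn--Rossi cohomology; proof of Theorem~\ref{t:high}}\label{s:high}

Degree zero is covered by Theorem~\ref{t:main}. In the first two subsections $G$ acts freely on $Y$, so that $k=n-d+1\ge2$.

\subsection{Surjectivity}
Since $X_G$ is connected and embeddable, it bounds a normal Stein space $Q$. Let $\widehat Q\to Q$ be a resolution. By (F2), the surjectivity in Theorem~\ref{t:high}\,(i) follows from the next statement.

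\begin{proposition}\label{p:surj}
For $1\le q\le n-d$, the image of $\sigma^q_G$ contains the image of $r^q:H^q(\widehat Q,\cO)\to H^q_b(X_G)$.
\end{proposition}

\begin{proof}
Embed $\overline Q$ in some $\C^m$ as in (F1). By Theorem~\ref{t:main}, the coordinate functions on $X_G$ extend to a smooth invariant CR map $\Theta:X\to\C^m$. By \eqref{e:max} and polynomial convexity, $\Theta(X)\subset\overline Q$. The complex rank of $d\Theta$ is $k$ along $Y$, hence generically in every transversal chart. So the preimage of the singular set of $Q$ avoids $Y$ and is a proper analytic subset in each chart.

Let $\beta$ be a closed $(0,q)$-form on $\widehat Q$, smooth up to the boundary. Off this preimage, $\alpha=\Theta^*\beta$ is a smooth invariant closed $(0,q)$-form, and its restriction to $X_G$ is that of $\beta$.

In a transversal chart, choose a proper modification $e:D'\to D$, with $D'$ smooth, on which $\Theta$ lifts to a holomorphic map $\Theta'$ to the closure of $\widehat Q$. If $\omega$ is the Euclidean K\"ahler form of $D$, then $|\alpha|^2\omega^n$ is a constant multiple of $\alpha\wedge\bar\alpha\wedge\omega^{n-q}$. The latter pulls back to a smooth form on $D'$. So $\alpha$ is locally $L^2$. As a current it equals $e_*\Theta'^*\beta$, which is closed.

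Thus Lemma~\ref{l:hodge} applies on $X$. It gives $\alpha=\mathcal H\alpha+\dbb\gamma$, with $\gamma$ invariant and smooth near $Y$. Hence $\sigma_G^q[\mathcal H\alpha]=r^q[\beta]$.
\end{proof}

\subsection{Injectivity in degree one}
Let $\alpha$ be a smooth invariant closed $(0,1)$-form whose restriction to $X_G$ is exact. After subtracting $\dbb$ of an invariant function, we may assume that the restriction is zero. For $j\ge1$, let $\mathcal S_j$ be the space of smooth invariant solutions of $\dbb f=j^{-1}f\alpha$.

Lemmas~\ref{l:hodge} and~\ref{l:formal} and the proof of Proposition~\ref{p:jets}\,(ii) apply unchanged to $\dbb-j^{-1}\alpha\wedge$. So for each $y\in Y$, some element of $\mathcal S_j$ is non-zero at $y$. In a transversal chart we can write $\alpha=\db a$, and then $e^{-a/j}f$ is holomorphic for $f\in\mathcal S_j$.

It follows that an element of $\mathcal S_j$ that vanishes on $Y$ is zero. Indeed, dividing it by an element that is non-zero at $y$ and using Lemma~\ref{l:uniq}, we see that it vanishes near $Y$. The identity theorem does the rest.

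Each $f\in\mathcal S_j$ restricts to a CR function on $X_G$. Let $f^\flat\in\cA^\infty(X)^G$ be the extension of this restriction. By the previous paragraph,
\[f_1f_2^\flat=f_2f_1^\flat,\qquad f_1^jf_0^\flat=f_0(f_1^\flat)^j\qquad\text{for }f_1,f_2\in\mathcal S_j,\ f_0\in\mathcal S_1 .\]
Near $y\in Y$, and on each component of $X\setminus Y$ adjacent to $y$, define $e_j=f/f^\flat$ using any $f\in\mathcal S_j$ with $f(y)\ne0$. These definitions agree, and $e_j^j=e_1$. Each $e_j$ is smooth and non-zero near $Y$.

In a transversal chart, $e^{-a}e_1$ is a non-zero meromorphic function with the meromorphic $j$-th root $e^{-a/j}e_j$ for every $j$. So it has no zeros or poles. Hence all $e_j$ are smooth and nowhere zero on $X$. The class of $e_1$ in $H^1(X,\Z)$ is divisible by every $j$, so it vanishes. Therefore $e_1$ has a smooth logarithm, and $\alpha=\dbb\log e_1$. This completes the proof of Theorem~\ref{t:high}\,(i).

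\subsection{The strictly pseudoconvex case}
Now let $X$ be strictly pseudoconvex, with no freeness assumption. Let $Z$ be its normal Stein filling. The action extends to $Z$, and it fixes the singular points since $G$ is connected. Put $\pi:Z\to Q=Z\git G$. By Proposition~\ref{p:jets}, $\dim Q\ge1$. Let $\hat p:\widehat Z\to Z$ be an equivariant projective resolution, and let $\hat q:\widehat Q\to Q$ be a resolution.

\begin{theorem}\label{t:dim}
If $X$ is strictly pseudoconvex, then $H^q_b(X)^G\cong H^q(\widehat Q,\cO)$ for $1\le q\le n-1$.
\end{theorem}

\begin{proof}
By (F2) and the Leray spectral sequence, $H^q_b(X)$ is the sum of the stalks of $R^q\hat p_*\cO$ at the singular points of $Z$. These points are closed orbits, so they have distinct images in $Q$. At all other points, $Q$ has rational singularities by (Q3) and Boutot's theorem \cite{Bo}. It therefore suffices to prove, for each singular point $z$ and $q\ge1$, that
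\begin{equation}\label{e:stalk}
(R^q\hat p_*\cO)_z^G\cong(R^q\hat q_*\cO)_{\pi(z)} .
\end{equation}
Let $\km$ be the maximal ideal of $\cO_z=\cO_{Z,z}$. Put $R=\cO_z^G=\cO_{Q,\pi(z)}$, with maximal ideal $\km_R$.

\emph{Step 1: an algebraic model.} Choose a finite dimensional $G$-stable subspace $V^*\subset\km$ that generates $\km$. Let $B\subset\cO_z$ be the algebra of $G$-finite germs, on which $\GC$ acts rationally. We claim that $B=R[V^*]$.

By Hilbert's averaging argument, each isotypic component $B_\lambda$ is a finite $R$-module. The space $B_\lambda/\km_RB_\lambda=(\cO_z/\km_R\cO_z)_\lambda$ is finite dimensional. So Krull's intersection theorem gives $(\km^j)_\lambda\subset\km_RB_\lambda$ for large $j$. Polynomials in $V^*$ map onto $\cO_z/\km^j$, and the claim follows from Nakayama's lemma.

Put $\kn=V^*B$. Taking $G$-finite parts in the surjection $\Sym^jV^*\otimes\cO_z\to\km^j$ gives $\km^j\cap B=\kn^j$. Hence $B/\kn^j=\cO_z/\km^j$, and $B_\kn\to\cO_z$ is faithfully flat. So $B_\kn$ is regular off its closed point. Every proper stable ideal of $B$ lies in $\kn$, because the average of a germ that is non-zero at $z$ is a unit of $R$. The singular locus of the excellent scheme $\Spec B$ is closed, with stable components. Each component therefore contains $\kn$, and $\Spec B$ is regular off $\kn$.

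Near $z$ the map $\hat p$ is the blow-up of an invariant $\km$-primary ideal. Let $\ka$ be its intersection with $B$, and let $W$ be the blow-up of $\Spec B$ along $\ka$. The infinitesimal neighborhoods of the exceptional fibers in $W$ and $\widehat Z$ agree. So $W$ is integral and regular, and the theorem on formal functions gives
\begin{equation}\label{e:W}
H^q(W,\cO)\cong(R^q\hat p_*\cO)_z\qquad\text{equivariantly, for }q\ge1 .
\end{equation}

\emph{Step 2: removing the unstable locus.} This is Teleman's argument \cite[\S2]{Te}; we check that it works over $R$. A finite dimensional stable space $U^*$ of generators of $\ka$ embeds $W$ as a closed subscheme of $\mathcal P\times\Spec R$, where $\mathcal P=\PP(U)\times V$. Let $W^{\ssb}$ be the preimage of the semistable locus of $\mathcal P$. It is the union of the affine charts of $W$ defined by elements of $(\ka^j)^G$, $j\ge1$. It is non-empty, since $\ka^G$ contains a power of $\km_R\ne0$.

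We recall the Kempf--Ness stratification of the unstable locus of $\mathcal P$ \cite[\S1]{Te}, \cite[\S2.1]{HL}. There are finitely many smooth strata, each closed in the complement of the earlier ones. Each has the form $\mathcal S=\GC\times_P\mathcal S^+$. Here $\lambda$ is a one-parameter subgroup, and $P$ is the parabolic subgroup on whose Lie algebra $\lambda$ has non-negative weights. The variety $\mathcal S^+$ consists of the points that tend to $F$ under $\lambda(t)$ as $t\to0$, where $F$ is an open subset of the fixed locus of $\lambda$. The projection $\mathcal S^+\to F$ is affine. Along $F$, the weights of $\lambda$ on the normal bundle of $\mathcal S$ are negative.

Denote scheme-theoretic preimages in $W$ by a subscript $W$. On a $\lambda$-stable affine chart, $\mathcal S^+_W$ is defined by the functions of positive weight. At a point of $F_W$, choose regular parameters of $W$ that are weight vectors. Modulo those of positive weight, any function of positive weight lies in every power of the maximal ideal. So these parameters define $\mathcal S_W^+$, which is thus regular along $F_W$. Its singular locus is closed and $\lambda$-stable, so it would meet $F_W$ if it were non-empty. Hence $\mathcal S_W^+$ and $\mathcal S_W=\GC\times_P\mathcal S_W^+$ are regular.

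Each component of $\mathcal S_W$ has codimension $c\ge1$, because $W$ is integral and $W^{\ssb}\neq\emptyset$. Its conormal bundle is a quotient of the pull-back of that of $\mathcal S$. So its normal bundle $\nu$ has negative weights along $F_W$. The local cohomology of $\cO_W$ along this component is concentrated in degree $c$. It has an exhaustive filtration with quotients $\mathcal E_j=\det\nu\otimes\Sym^j\nu$, $j\ge0$.

Functions on the affine charts of $\mathcal S_W^+$ over $F_W$ have non-positive weights. So $H^b(\mathcal S_W^+,\mathcal E_j)$ has negative weights. If $\mathfrak u$ is the nilradical of the Lie algebra of $P$, then $\mathfrak u^*$ has negative weights too. Now $H^\bullet(\mathcal S_W,\mathcal E_j)^G$ is the limit of a spectral sequence whose terms are the invariants of the Levi subgroup in $H^a\big(\mathfrak u,H^b(\mathcal S_W^+,\mathcal E_j)\big)$. These invariants have weight zero under $\lambda$, so they vanish. Removing the strata one at a time gives
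\begin{equation}\label{e:ss}
H^q(W,\cO)^G\cong H^q(W^{\ssb},\cO)^G .
\end{equation}

\emph{Step 3: the quotient.} Put $W_0=\Proj\bigoplus_j(\ka^j)^G$. It is projective and birational over $\Spec R$. Its affine charts are the invariant rings of the charts of $W^{\ssb}$, so \v Cech cohomology gives $H^q(W^{\ssb},\cO)^G=H^q(W_0,\cO)$.

A direct summand of a regular Noetherian $\mathbb Q$-algebra is locally pseudo-rational, and for excellent $\mathbb Q$-schemes this means that the singularities are rational. This is Boutot's theorem in the form of \cite{Sc} and \cite[Theorem~C]{Mu}. Hence $W_0$ has rational singularities, and $H^q(W_0,\cO)$ is the cohomology of a projective resolution of $\Spec R$. By relative GAGA it equals $(R^q\hat q_*\cO)_{\pi(z)}$. With \eqref{e:W} and \eqref{e:ss}, this proves \eqref{e:stalk}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:high}\,{\rm(ii)}]
We first check that $Q=Z\git G$ is the filling of $X_G$. Let $\rho$ be an invariant strictly psh function on $\overline Z$ that is negative in $Z$ and defines the boundary. Let $\cY\subset\overline Z$ be the set where $d\rho(J\xi_Z)=0$ for all $\xi$. Then $\cY\cap X=Y$. By (Q2), applied to $-\log(-\rho)$, the map $(\cY\cap Z)/G\to Q$ is a homeomorphism.

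Near $Y$ the action is free, and K\"ahler reduction makes $\cY/G$ a complex manifold with boundary $X_G$. There the homeomorphism is holomorphic, and so biholomorphic since $Q$ is normal. Thus $Q$ is a normal Stein space with boundary $X_G$.

For $n-d<q<n$, Theorem~\ref{t:dim} and (F2) give $H_b^q(X)^G=0$. For $1\le q\le n-d$ the map $r^q$ is injective, so Proposition~\ref{p:surj} and Theorem~\ref{t:dim} give
\[\operatorname{rank}\sigma_G^q\ge\dim H^q(\widehat Q,\cO)=\dim H^q_b(X)^G .\]
These dimensions are finite, so $\sigma^q_G$ is injective.
\end{proof}

\section{An example; proof of Theorem~\ref{t:ex}}\label{s:ex}

Let $A$ be an abelian variety of dimension $n-3\ge1$, and let $B$ be a positive Hermitian line bundle on $A$. The group $G=SU(2)$ acts on $\C^2$ in the standard way, and trivially on $A$ and $B$. Let $\PP$ be the bundle of lines $[t':v']$ in $\cO\oplus(\C^2\otimes B^{-1})$, with tautological bundle $\ell$. Define a rank two bundle $E$ on $\PP$ by
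\begin{equation}\label{e:E}
0\to E\to(\C^2\otimes B)\oplus\ell\to\ell^{-1}\to0,
\end{equation}
where $(u,(t,v))$ is sent to the linear form $(t',v')\mapsto\det(u,v')-tt'$ on $\ell$. This map is onto, and $\det E=B^2\otimes\ell^2$.

Let $\varrho:M\to\PP$ be the bundle of lines $[u:t:v]$ in $E$, with tautological bundle $\ell_E$. Then $\dim M=n$. Put
\[L^{-1}=\ell_E^3\otimes\ell^{-1}\otimes B^{-2},\]
with the induced metric, and let $X\subset L^{-1}$ be the unit circle bundle.

\emph{The moment map.} Up to a non-zero factor, $\mu$ is the trace-free part of
\[3\,\frac{uu^*+vv^*}{|u|^2+|t|^2+|v|^2}-\frac{v'v'^*}{|t'|^2+|v'|^2}.\]
If $t=0$, then $u$, $v$ and $v'$ lie on one line of $\C^2$. The expression is then at least twice the projection onto this line, and is a multiple of that projection. So $\mu\ne0$ there.

If $t\ne0$, normalize $t=1$. Then $\det(u,v)=1$, so $\{t\ne0\}$ is a principal $SL_2(\C)$-bundle over $A$. On each fiber the zeros of $\mu$ are the critical points of
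\[\varphi=3\log(1+|u|^2+|v|^2)-\log(1+|v|^2).\]
In the coordinates $x=|v|^2>0$ and $y=\langle u,v\rangle\in\C$ on $SU(2)\backslash SL_2(\C)$,
\[\varphi=3\log(x^2+x+1+|y|^2)-3\log x-\log(1+x).\]
The critical points satisfy $y=0$ and $2x^3+2x^2-4x-3=0$. This cubic has exactly one positive root, and it is simple. So the critical set is one free orbit, on which $\varphi$ has a transversally non-degenerate minimum. The orbit is totally real, so the complex Hessian of $\varphi$ is positive definite along it.

Near a point of $A$, choose a holomorphic frame $b$ of $B$ such that $\beta=\log|b|$ vanishes to second order at that point. The local weight of $L$ is $\varphi(e^\beta u,e^{-\beta}v)-4\beta$. At a critical point of $\varphi$ over the given point, its complex Hessian is the direct sum of those of $\varphi$ and of $-4\beta$. Both are positive. Hence Assumption~\ref{ass} holds, $G$ acts freely on $Y$, and $\dim X_G=2(n-3)+1$.

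\emph{The cohomology.} We have $\varrho_*L^{-1}=0$, and relative duality gives
\[R^1\varrho_*L^{-1}=E\otimes\det E\otimes\ell^{-1}\otimes B^{-2}=E\otimes\ell .\]
Tensor \eqref{e:E} with $\ell$. The middle term has no cohomology, since $\ell$ and $\ell^2$ have none on the fibers $\PP^2$ of $\PP\to A$. So, equivariantly,
\[H^q(M,L^{-1})\cong H^{q-1}(\PP,E\otimes\ell)\cong H^{q-2}(\PP,\cO)=H^{q-2}(A,\cO).\]
This is a non-zero trivial representation for $2\le q\le n-1$. It is a Fourier component of $H^q_b(X)^G$.

The sequence \eqref{e:E} splits over $\{t'\ne0\}$, so these classes vanish on $\varrho^{-1}\{t'\ne0\}$. This open set contains the image of $Y$. The classes therefore lie in the kernel of $\sigma_G^q$. \qed

\end{document}
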